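\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Stability with positive density]{Stability with positive density, mean equicontinuity and discrete spectrum}
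\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Tu and Ye proved that the ergodic measures of a system have discrete spectrum if nearby points stay close with density tending to one. It is shown that any fixed positive upper density is enough: the support of the system is then mean equicontinuous, and every invariant measure has discrete spectrum. A fixed positive lower density makes the whole system mean equicontinuous. This yields a stronger dichotomy for minimal systems.

If orbits are compared only at prime or polynomial times, any relative upper density larger than $1/2$ still makes the support mean equicontinuous. For two-sided averages $1/2$ is the exact threshold, in contrast with the threshold $0$ for forward averages.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,T)$ we mean a continuous self-map $T$ of a compact metric space $(X,d)$. For $x,y\in X$ and $\ep>0$ put
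\[N_\ep(x,y)=\{n\geq 0\colon d(T^nx,T^ny)<\ep\}.\]
Equicontinuity asks that this set contain all times when $x$ and $y$ are close enough. Fomin~\cite{F51} allowed a few exceptions: $(X,T)$ is \emph{mean-L-stable} if to each $\ep>0$ there corresponds $\delta>0$ such that $N_\ep(x,y)$ has lower density greater than $1-\ep$ whenever $d(x,y)<\delta$. Early work on these systems is due to Oxtoby~\cite{O52} and Auslander~\cite{A59}.

Li, Tu and Ye~\cite{LTY} observed that mean-L-stability is the same as \emph{mean equicontinuity}, the requirement that
\[\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy)\]
tend to $0$ uniformly as $d(x,y)\to0$. Their main theorem \cite[Theorem~3.8]{LTY}, which settled a question of Scarpellini~\cite{S82}, says that all ergodic measures of such a system have discrete spectrum. They also proved that a minimal system which is not mean equicontinuous is mean sensitive.

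The structure behind this theorem is now well understood. Downarowicz and Glasner~\cite{DG} identified the minimal mean equicontinuous systems as the isomorphic extensions of equicontinuous ones. Qiu and Zhao~\cite{QZ} removed minimality, and Fuhrmann, Gr\"oger and Lenz~\cite{FGL} treated amenable groups. Discrete spectrum of a given measure was characterized by a measurable form of mean equicontinuity, by Garc\'ia-Ramos~\cite{GR} for ergodic measures and by Huang, Li, Thouvenot, Xu and Ye~\cite{HLTXY} in general. Recently Liu~\cite{Liu} proved a conjecture of Breitenb\"ucher, Haupt and J\"ager~\cite{BHJ}: for minimal systems, multivariate mean equicontinuity characterizes the measurably finite-to-one extensions of the maximal equicontinuous factor. In all of these results the density of the exceptional times is required to tend to zero.

We show that Fomin's definition does not need this requirement. Fix $t\in(0,1]$. Call $(X,T)$ \emph{upper $t$-stable} if for every $\ep>0$ there is $\delta>0$ such that
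\[d(x,y)<\delta\quad\Longrightarrow\quad \limsup_{n\to\infty}\frac{\#(N_\ep(x,y)\cap[0,n-1])}{n}\geq t,\]
and \emph{lower $t$-stable} if the same holds with $\liminf$. A mean equicontinuous system is lower $t$-stable for all $t<1$. Upper $t$-stability with a small $t$ asks much less. Two nearby points may be far apart most of the time, and the proportion $t$ has to be approached only along a sequence of scales depending on the pair.

Our main result (Theorem~\ref{thm:main}) has two parts. \emph{If $(X,T)$ is upper $t$-stable for some $t>0$, then its support is mean equicontinuous, and so every invariant measure has discrete spectrum. If $(X,T)$ is lower $t$-stable for some $t>0$, then $(X,T)$ itself is mean equicontinuous.} No minimality, transitivity or invertibility is assumed. It follows that in a minimal system which is not mean equicontinuous, every non-empty open set contains pairs that are separated with \emph{lower} density as close to one as we wish, by an amount independent of the open set (Corollary~\ref{cor:dichotomy}). Mean sensitivity provides only some positive upper density.

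We can also discard almost all times. Suppose that the condition is imposed only along the primes, or along the values of a polynomial, with relative upper density $t$. Then each ergodic measure is an $r$-point extension of a rotation with $r\leq 1/t$, and for $t>1/2$ the support is again mean equicontinuous (Theorem~\ref{thm:sparse}). The same theorem covers averages over $[-n,n]$ for homeomorphisms, and for these both $1/t$ and $1/2$ are optimal (Theorem~\ref{thm:morse}). Thus our main result is a property of forward time, although mean equicontinuity of a $\Z$-action does not depend on the F{\o}lner sequence~\cite{FGL}. It also fails if $\delta$ may depend on $x$, if $t$ may depend on $\ep$, or if upper Banach density is used.

Conditions with a fixed density parameter have been considered before, by Jie Li and Tu~\cite{LT} under the name of density-$t$-equicontinuity, and in the language of Furstenberg families in~\cite{JKRR}. As far as we know, it has not been shown that a single value of the parameter forces mean equicontinuity or discrete spectrum. Frequent stability~\cite{GJY,XH} also asks for positive density, but the density depends on $\ep$, and the notion leads to almost automorphy. Cai~\cite{Cai} deduced rigidity from measurable mean equicontinuity along a set of positive upper density.

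The proof has two steps. In Section~\ref{sec:erg} we use joinings to bound by $1/t$ the number of minimal sets and of ergodic measures in certain limits of orbit closures. In Section~\ref{sec:main} we reduce these numbers to one, by following an orbit from its last visit to a neighborhood of an invariant set.

\section{Preliminaries}
This section fixes notation and collects the known facts that we use.

\subsection{Topological dynamics}
We write $\Zp$ for the non-negative integers, and $\overline D(F)$ and $\underline D(F)$ for the upper and lower density of $F\subset\Zp$. The open $\ep$-neighborhood of a point or set $A$ is $B(A,\ep)$. A set $A$ is \emph{invariant} if $TA\subset A$. The closure of the forward orbit of $x$ is $O(x)$, and $N(x,A)=\{n\in\Zp\colon T^nx\in A\}$.

On $X\times X$ we use the map $S=T\times T$ and the projections $\pr_1,\pr_2$. For $p=(x,y)$ we write $d(p)=d(x,y)$. The diagonal is $\Delta$, and $\Delta_\ep=\{p\colon d(p)<\ep\}$.

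Convergence of non-empty closed sets refers to the Hausdorff metric, in which they form a compact space. A limit of closed invariant sets is invariant.

\subsection{Invariant measures}
Measures are Borel probability measures unless stated otherwise, and they converge in the weak$^*$ sense. The \emph{support} $\supp(X,T)$ is the smallest closed set carrying all invariant measures. It is invariant, and equals $X$ if the system is minimal. An invariant measure $\mu$ has \emph{discrete spectrum} if the eigenfunctions of $f\mapsto f\circ T$ span a dense subspace of $L^2(\mu)$.

If $\mu_j\to\mu$, then $\mu(F)\geq\limsup_j\mu_j(F)$ for closed $F$, and $\mu(V)\leq\liminf_j\mu_j(V)$ for open $V$. In particular, if $F$ is closed and $\limsup_j\mu_j(V)\geq t$ for every neighborhood $V$ of $F$, then $\mu(F)\geq t$. We use this without comment.

An \emph{empirical limit} of $x$ is a limit point of the uniform distributions on $x,Tx,\dots,T^{n-1}x$. It is invariant and carried by $O(x)$. For a closed set $F$ we have:
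\begin{enumerate}
\item[(E1)] if $F$ is null for all invariant measures on $O(x)$, then $\overline D(N(x,F))=0$;
\item[(E2)] every empirical limit of $x$ gives $F$ mass at least $\underline D(N(x,F))$.
\end{enumerate}
If $\mu$ and $\nu$ are ergodic, then almost every ergodic component of $\mu\times\nu$ has marginals $\mu$ and $\nu$.

\subsection{The Kronecker factor}\label{ss:kron}
Let $\mu$ be ergodic. Its Kronecker factor consists of a compact metrizable abelian group $K$ with Haar measure $m$, an element $\alpha$ with $\Zp\alpha$ dense in $K$, and a Borel map $\kappa\colon X\to K$ with $\kappa\mu=m$ and $\kappa\circ T=\kappa+\alpha$ a.e., such that the eigenfunctions of $\mu$ are the multiples of the functions $\chi\circ\kappa$, where $\chi$ is a character. Fix a translation invariant metric $\rho$ on $K$. Let $\mu=\int\mu_k\,dm(k)$ be the disintegration over $\kappa$. Then $T\mu_k=\mu_{k+\alpha}$ a.e., and $\mu$ has discrete spectrum exactly when almost all $\mu_k$ are point masses. For $z\in K$ set
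\[\lambda_z=\int_K\mu_k\times\mu_{k+z}\,dm(k).\]
These $S$-invariant measures have the following classical properties (see \cite{F81,HK}; for non-invertible $T$ one passes to the natural extension).
\begin{enumerate}
\item[(K1)] $\lambda_z$ is carried by $\{(x,y)\colon\kappa(y)-\kappa(x)=z\}$. Hence $\lambda_z(\Delta)=0$ for $z\neq0$.
\item[(K2)] The map $z\mapsto\lambda_z$ is continuous, and $(T^a\times\id)\lambda_z=\lambda_{z-a\alpha}$ for $a\in\Zp$.
\item[(K3)] $\mu\times\mu=\int\lambda_z\,dm(z)$, and $\lambda_z$ is ergodic for $m$-a.e.\ $z$.
\item[(K4)] If $\mu$ has discrete spectrum, then every ergodic measure on $X\times X$ with both marginals $\mu$ is one of the $\lambda_z$.
\end{enumerate}
The continuity in (K2) comes from the continuity of translations in $L^2(m)$. The ergodicity in (K3) expresses that all $S$-invariant functions in $L^2(\mu\times\mu)$ are functions of $\kappa(y)-\kappa(x)$.

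\subsection{Mean equicontinuous systems}
The first lemma is \cite[Theorem~3.8]{LTY} for ergodic measures, and follows from~\cite{HLTXY} in general. We give a short proof, so that our results do not rest on the theorem they improve.

\begin{lem}\label{lem:ds}
All invariant measures of a mean equicontinuous system have discrete spectrum.
\end{lem}
\begin{proof}
Let $\mu$ be invariant and $Uf=f\circ T$. Take $f\in C(X)$, and let $g$ be its component in $L^2(\mu)$ orthogonal to all eigenfunctions. It suffices to show that $g=0$. Given $\ep>0$, choose a finite Borel partition $\mathcal P$ so fine that
\[\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}|f(T^ix)-f(T^iy)|^2\leq\ep^2\]
for $x,y$ in the same cell. Let $E$ be the conditional expectation onto $\mathcal P$. By Jensen's inequality,
\[\|U^if-EU^if\|_2^2\leq\sum_{A\in\mathcal P,\ \mu(A)>0}\frac1{\mu(A)}\int_{A\times A}|f(T^ix)-f(T^iy)|^2\,d(\mu\times\mu).\]
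So by Fatou's lemma the Ces\`aro averages of $\|U^if-EU^if\|_2$ have upper limit at most $\ep$. Since $E$ has finite rank, those of $\|EU^ig\|_2$ tend to $0$ by the Koopman--von Neumann theorem. Averaging the inequality
\[\|g\|_2^2=\langle U^if,U^ig\rangle\leq\|U^if-EU^if\|_2\|g\|_2+\|f\|_2\|EU^ig\|_2\]
gives $\|g\|_2\leq\ep$.
\end{proof}

The second lemma is a variant of a compactness argument used in \cite{QZ,HL}.

\begin{lem}\label{lem:criterion}
Let $Y\subset X$ be closed and invariant, and let $G$ be a dense subset of $Y\times Y$. Suppose that whenever $p_j\in G$, $d(p_j)\to0$ and $O(p_j)\to L$, all invariant measures on $L$ are carried by $\Delta$. Then $(Y,T)$ is mean equicontinuous.
\end{lem}
\begin{proof}
Otherwise there are $\ep>0$, pairs $q_j\in Y\times Y$ with $d(q_j)\to0$, and empirical limits $\nu_j$ of $q_j$ with $\int d(p)\,d\nu_j(p)\geq\ep$. A finite piece of the orbit of $q_j$ is $\frac1{2j}$-dense in $O(q_j)$. Hence we can take $p_j\in G$ so near to $q_j$ that $d(p_j)\to0$ and $O(q_j)\subset B(O(p_j),1/j)$. Along a subsequence, $O(p_j)\to L$ and $\nu_j\to\nu$. Then $\nu$ is invariant, $\nu(L)=1$ and $\int d(p)\,d\nu(p)\geq\ep$, contrary to the hypothesis.
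\end{proof}

\section{Ergodically $t$-stable systems}\label{sec:erg}
Here we examine what $t$-stability says about ergodic measures on $X\times X$. We obtain finiteness statements for every $t>0$, and mean equicontinuity of the support for $t>1/2$.

Call $(X,T)$ \emph{ergodically $t$-stable} if for every $\ep>0$ there is $\delta(\ep)>0$ such that each ergodic measure $\lambda$ of $(X\times X,S)$ satisfies
\[\lambda(\Delta_{\delta(\ep)})>0\quad\Longrightarrow\quad\lambda(\Delta_\ep)\geq t.\]
For each of our notions of stability, a function $\ep\mapsto\delta(\ep)$ as in the definition is called a \emph{modulus}.

\begin{lem}\label{lem:birkhoff}
Lower $t$-stability implies upper $t$-stability, which implies ergodic $t$-stability, with the same modulus.
\end{lem}
\begin{proof}
The first implication is trivial. If $\lambda$ is ergodic and $\lambda(\Delta_{\delta(\ep)})>0$, then Birkhoff's theorem gives $(x,y)\in\Delta_{\delta(\ep)}$ for which $N_\ep(x,y)$ has density $\lambda(\Delta_\ep)$. This proves the second.
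\end{proof}

For the rest of the section, $(X,T)$ is ergodically $t$-stable with a fixed modulus $\delta$. We begin with a single ergodic measure. Ergodic components of product measures also serve as a source of close tuples in~\cite{Liu}.

\begin{prop}\label{prop:ergodic}
Let $\mu$ be an ergodic measure on $X$ and $M=\supp(\mu)$. In the notation of Subsection~\ref{ss:kron}:
\begin{enumerate}
\item $(M,T)$ is minimal and uniquely ergodic;
\item $\kappa$ agrees $\mu$-a.e.\ with a continuous factor map $\pi\colon M\to K$;
\item there is an integer $r\leq1/t$ such that almost every $\mu_k$ is uniformly distributed on $r$ points;
\item $R_\pi=\{(x,y)\in M\times M\colon\pi(x)=\pi(y)\}$ carries at most $r$ ergodic measures.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\nu$ be an ergodic measure on $M$ and let $\ep>0$. Balls centered in $M$ have positive $\mu$-measure, so $(\mu\times\nu)(\Delta_{\delta(\ep)})>0$. Hence some ergodic measure with marginals $\mu$ and $\nu$ charges $\Delta_{\delta(\ep)}$, and gives $\Delta_\ep$ mass at least $t$. Letting $\ep\to0$, we get a measure $\lambda$ with marginals $\mu,\nu$ and $\lambda(\Delta)\geq t$. The projection of $\lambda|_\Delta$ is a non-zero finite measure dominated by both $\mu$ and $\nu$. Distinct ergodic measures are mutually singular, so $\nu=\mu$. Thus $M$ has a unique invariant measure. It has full support, so $M$ is minimal.

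(2) Fix $\eta>0$ and let $C=\{z\in K\colon\rho(z,0)\geq\eta\}$. By (K2) the sets $\{z\in C\colon\lambda_z(\overline{\Delta_\ep})\geq t\}$ are compact. They decrease as $\ep\downarrow0$, and their intersection is empty by (K1). So one of them is empty; fix such an $\ep$. By (K3) and ergodic stability, $\lambda_z(\Delta_{\delta(\ep)})=0$ for a.e.\ $z\in C$. Integrating over $C$ gives
\begin{equation}\label{eq:uc}
(\mu\times\mu)\{(x,y)\colon d(x,y)<\delta(\ep),\ \rho(\kappa(x),\kappa(y))\geq\eta\}=0.
\end{equation}

Let $\Gamma\subset M\times K$ be the support of the image of $\mu$ under $x\mapsto(x,\kappa(x))$. It projects onto $M$. Suppose that $(x,k_1),(x,k_2)\in\Gamma$ with $k_1\neq k_2$. Take $\eta=\rho(k_1,k_2)/3$ and $\ep$ as above. The two sets
\[B(x,\delta(\ep)/2)\cap\kappa^{-1}B(k_i,\eta),\qquad i=1,2,\]
have positive measure, and their product lies in the null set of \eqref{eq:uc}. This is impossible. So the compact set $\Gamma$ is the graph of a continuous map $\pi$, and $\pi=\kappa$ a.e. By continuity $\pi\circ T=\pi+\alpha$ on all of $M$, and hence $\pi$ is onto.

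(3) For each $j$ we have $(\mu\times\mu)(\Delta_{\delta(1/j)})>0$. By (K3) and ergodic stability there is $z_j$ with $\lambda_{z_j}(\Delta_{1/j})\geq t$. If $z$ is a limit point of $(z_j)$, then $\lambda_z(\Delta)\geq t$ by (K2), and $z=0$ by (K1). The function $h(x)=\mu_{\kappa(x)}(\{x\})$ satisfies $h\circ T\geq h$ a.e., so it is a.e.\ constant. Its value is $\int h\,d\mu=\lambda_0(\Delta)\geq t$. Thus almost every $\mu_k$ consists of atoms of this mass, which must be $1/r$ for an integer $r$.

(4) Let $\lambda$ be an invariant measure on $R_\pi$. By (1) both its marginals are $\mu$. Disintegrate $\lambda$ over $k=\pi(x)=\pi(y)$. Almost every conditional measure has both marginals equal to $\mu_k$. It is therefore carried by the $r^2$ atoms of $\mu_k\times\mu_k$, and gives each of them mass at most $1/r$. Hence $\lambda\leq r\lambda_0$. By mutual singularity, a finite sum of distinct ergodic measures on $R_\pi$ is also at most $r\lambda_0$. So it has at most $r$ terms.
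\end{proof}

To compare different minimal sets we need pairs whose orbit closure is controlled by one measure. Call $p\in X\times X$ \emph{regular} if there is an invariant measure $\nu_p$ on $O(p)$ such that for all $\ep>0$:
\begin{enumerate}
\item[(R1)] if $M\subset X$ is minimal, $i\in\{1,2\}$ and $\dist(\pr_iO(p),M)<\delta(\ep)$, then $(\pr_i\nu_p)(\overline{B(M,\ep)})\geq t$;
\item[(R2)] if $a\in\Zp$ and $(T^a\times\id)O(p)$ meets $\Delta_{\delta(\ep)}$, then $((T^a\times\id)\nu_p)(\overline{\Delta_\ep})\geq t$.
\end{enumerate}

\begin{lem}\label{lem:regular}
The set $\supp(X,T)\times\supp(X,T)$ has a dense subset consisting of regular pairs. If $\delta$ is a modulus of lower $t$-stability, then all pairs in $X\times X$ are regular.
\end{lem}
\begin{proof}
Let $V_1,V_2$ be open sets meeting $\supp(X,T)$. Some product of invariant measures charges $V_1\times V_2$, and hence so does some ergodic measure $\lambda$. Choose $p\in V_1\times V_2$ with $O(p)=\supp(\lambda)$; this equality holds for $\lambda$-a.e.\ $p$. Both coordinates of $p$ lie in $\supp(X,T)$. Put $\nu_p=\lambda$.

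The measure $(T^a\times\id)\lambda$ is ergodic and has support $(T^a\times\id)O(p)$, which gives (R2). In the situation of (R1), let $\mu$ be an ergodic measure on $M$. The supports of $\pr_i\lambda$ and $\mu$ are $\pr_iO(p)$ and $M$, so $(\pr_i\lambda)\times\mu$ charges $\Delta_{\delta(\ep)}$. The same is true of an ergodic component $\lambda'$ with the same marginals. Therefore $(\pr_i\lambda)(B(M,\ep))\geq\lambda'(\Delta_\ep)\geq t$.

Now let $\delta$ be a modulus of lower $t$-stability, let $p=(x_1,x_2)$ be arbitrary, and let $\nu_p$ be an empirical limit of $p$. In the situation of (R1) there are $n\in\Zp$ and $u\in M$ with $d(T^nx_i,u)<\delta(\ep)$. So $\underline D(N(x_i,B(M,\ep)))\geq t$. In the situation of (R2) there is $n\in\Zp$ with $d(T^{n+a}x_1,T^nx_2)<\delta(\ep)$. So $\underline D(N_\ep(T^ax_1,x_2))\geq t$. In both cases (E2) gives the required inequality.
\end{proof}

\begin{prop}\label{prop:count}
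Let $p_j$ be regular pairs with $d(p_j)\to0$ and $O(p_j)\to L$. Put $L_i=\pr_iL$.
\begin{enumerate}
\item Each $L_i$ contains at most $1/t$ minimal sets.
\item Suppose that each $L_i$ contains only one minimal set, and that all ergodic measures on $X$ have discrete spectrum. Then $L$ carries at most $1/t$ ergodic measures.
\end{enumerate}
\end{prop}
\begin{proof}
Passing to a subsequence, assume that $\nu_{p_j}\to\nu$. This is an invariant measure on $L$.

(1) If $M\subset L_i$ is minimal, then $\dist(\pr_iO(p_j),M)\to0$. By (R1), $(\pr_i\nu)(M)\geq t$. The bound follows because distinct minimal sets are disjoint.

(2) Since $L$ meets $\Delta$, the closed invariant set $L_1\cap L_2$ is non-empty. So $L_1$ and $L_2$ contain the same minimal set $M$. By Proposition~\ref{prop:ergodic}(1), $M$ carries a unique invariant measure $\mu$, and this is the only invariant measure on $L_1$ and on $L_2$. Thus every invariant measure on $L$ has both marginals $\mu$. In particular $\nu(M\times M)=1$, and by (K4) each ergodic measure on $L$ is some $\lambda_z$. With $\pi$ as in Proposition~\ref{prop:ergodic}(2), the sets
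\[C_z=\{(x,y)\in M\times M\colon\pi(y)-\pi(x)=z\},\qquad z\in K,\]
are disjoint. So it is enough to prove that $\lambda_z(L)=1$ implies $\nu(C_z)\geq t$.

Let $\eta>0$. Choose $\ep>0$ such that $\rho(\pi(u),\pi(v))\leq\eta$ whenever $u,v\in M$ and $d(u,v)\leq\ep$. As $\mu$ has discrete spectrum, $\lambda_0(\Delta)=1$. By (K2) and the density of $\Zp\alpha$, there is $a\in\Zp$ with
\[\rho(a\alpha,z)\leq\eta\qquad\text{and}\qquad\lambda_{z-a\alpha}(\Delta_{\delta(\ep)})>0.\]
The measure $\lambda_{z-a\alpha}=(T^a\times\id)\lambda_z$ is carried by $(T^a\times\id)L$. So this set meets the open set $\Delta_{\delta(\ep)}$, and the same holds for $(T^a\times\id)O(p_j)$ when $j$ is large. Applying (R2) and letting $j\to\infty$, we get
\[\nu\{(x,y)\in M\times M\colon d(T^ax,y)\leq\ep\}\geq t.\]
On this set $\rho(\pi(y)-\pi(x),z)\leq2\eta$. Letting $\eta\to0$ gives $\nu(C_z)\geq t$.
\end{proof}

\begin{cor}\label{cor:half}
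If $(X,T)$ is ergodically $t$-stable for some $t>1/2$, then $(\supp(X,T),T)$ is mean equicontinuous.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:ergodic}(3) all ergodic measures have discrete spectrum. So each set $L$ as in Proposition~\ref{prop:count} is uniquely ergodic. Its measure is carried by the non-empty closed invariant set $L\cap\Delta$. Now apply Lemmas~\ref{lem:regular} and~\ref{lem:criterion}.
\end{proof}

\section{Upper and lower $t$-stable systems}\label{sec:main}
This section contains the main theorem and its consequence for sensitivity.

\begin{thm}\label{thm:main}
Let $(X,T)$ be a dynamical system and $t\in(0,1]$.
\begin{enumerate}
\item If $(X,T)$ is upper $t$-stable, then $(\supp(X,T),T)$ is mean equicontinuous. Consequently every invariant measure of $(X,T)$ has discrete spectrum, and the topological entropy is zero.
\item If $(X,T)$ is lower $t$-stable, then $(X,T)$ is mean equicontinuous.
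\end{enumerate}
\end{thm}

Corollary~\ref{cor:half} is false for $t<1/2$, as Section~\ref{sec:examples} will show. So the proof has to use pairs which are not typical for any ergodic measure. They come from the next lemma, a form of the classical last-exit argument behind the Ura--Kimura theorem~\cite{UK} and the Butler--McGehee lemma (see~\cite{BW}).

\begin{lem}\label{lem:exit}
Let $(Y,R)$ be a dynamical system, and let $A,C\subset Y$ be disjoint non-empty closed invariant sets. Suppose that $O(y_j)\to L$, and that there are integers $0\leq m_j\leq n_j$ with
\[\dist(R^{m_j}y_j,A)\to0\qquad\text{and}\qquad\dist(R^{n_j}y_j,C)\to0.\]
Then every neighborhood $V$ of $A$ contains a point $w\in L$ with $O(w)\cap A=\emptyset$.
\end{lem}
\begin{proof}
Since $RA\subset A$, there is an open set $W\supset A$ with $\overline W\cap C=\emptyset$ and $R\overline W\subset V$. For large $j$, let $l_j$ be the largest integer in $[m_j,n_j]$ with $R^{l_j}y_j\in W$. Along a subsequence, $R^{l_j+1}y_j$ converges to a point $w\in L\cap R\overline W$.

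Fix $i\in\Zp$. As $C$ is invariant and $R$ is uniformly continuous, for large $j$ none of the points $R^{n_j}y_j,\dots,R^{n_j+i+1}y_j$ lies in $W$. By the choice of $l_j$, we then have $R^ny_j\notin W$ for all $n$ with $l_j<n\leq n_j+i+1$. Taking $n=l_j+1+i$ and passing to the limit gives $R^iw\notin W$. Hence $O(w)\cap W=\emptyset$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $(X,T)$ be upper $t$-stable, and let $p_j\in X\times X$ satisfy $d(p_j)\to0$ and $O(p_j)\to L$. If $L$ carries only finitely many ergodic measures, then all invariant measures on $L$ are carried by $\Delta$.
\end{lem}
\begin{proof}
Let $\delta$ be a modulus. Suppose that $\lambda$ is an ergodic measure on $L$ which is not carried by $\Delta$. Then $\lambda(\Delta)=0$, so $\lambda(\Delta_\eta)<t$ for some $\eta>0$. By Lemma~\ref{lem:birkhoff}, $\lambda(\Delta_{\delta(\eta)})=0$. Hence $\supp(\lambda)\cap\Delta=\emptyset$.

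Let $C$ be the union of the supports of all such measures. There are finitely many of them, so $C$ is a non-empty closed invariant subset of $L$ disjoint from $\Delta$. Choose $\ep>0$ with $C\cap\overline{\Delta_\ep}=\emptyset$. Lemma~\ref{lem:exit}, with $A=\Delta$ and $m_j=0$, gives $w\in L\cap\Delta_{\delta(\ep)}$ such that $O(w)\cap\Delta=\emptyset$. Every ergodic measure on $O(w)\subset L$ is then carried by $C$, and hence so is every invariant measure on $O(w)$. By (E1), $\overline D(N(w,\Delta_\ep))=0$. This contradicts upper $t$-stability.
\end{proof}

\begin{prop}\label{prop:minimal}
If $(X,T)$ is upper $t$-stable, then all its ergodic measures have discrete spectrum.
\end{prop}
\begin{proof}
Let $\mu$ be ergodic, and take $M$ and $\pi$ from Proposition~\ref{prop:ergodic}. Suppose that $p_j\in M\times M$, $d(p_j)\to0$ and $O(p_j)\to L$. The function $(x,y)\mapsto\rho(\pi(x),\pi(y))$ is continuous and $S$-invariant, and its values at $p_j$ tend to $0$. Thus $L\subset R_\pi$. By Proposition~\ref{prop:ergodic}(4) and Lemma~\ref{lem:finite}, all invariant measures on $L$ are carried by $\Delta$. So $(M,T)$ is mean equicontinuous by Lemma~\ref{lem:criterion}, and Lemma~\ref{lem:ds} applies.
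\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be a modulus of upper $t$-stability in case (1), and of lower $t$-stability in case (2). By Lemma~\ref{lem:birkhoff}, in both cases it is a modulus of upper and of ergodic $t$-stability. Let $p_j=(x_j,y_j)$ be regular pairs with $d(p_j)\to0$ and $O(p_j)\to L$, and put $L_i=\pr_iL$.

We claim that $L_1$ contains only one minimal set. Suppose that it contains two, $M$ and $M'$. Since $O(x_j)\to L_1$, there are $m_j,n_j\in\Zp$ with $\dist(T^{m_j}x_j,M)\to0$ and $\dist(T^{n_j}x_j,M')\to0$. Passing to a subsequence and exchanging $M$ and $M'$ if necessary, we may assume that $m_j\leq n_j$.

Let $F$ be the union of the minimal subsets of $L_1$ other than $M$. It is closed by Proposition~\ref{prop:count}(1), so $F\cap\overline{B(M,\ep)}=\emptyset$ for some $\ep>0$. Lemma~\ref{lem:exit} gives $w\in L_1$ and $u\in M$ with $d(w,u)<\delta(\ep)$ and $O(w)\cap M=\emptyset$. Ergodic measures have minimal supports by Proposition~\ref{prop:ergodic}(1), so all invariant measures on $O(w)$ are carried by $F$. By (E1), the set $N(w,B(M,\ep))$ has density zero. But it contains $N_\ep(w,u)$, whose upper density is at least $t$. This proves the claim, and the same argument applies to $L_2$.

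By Propositions~\ref{prop:minimal} and~\ref{prop:count}(2), $L$ carries finitely many ergodic measures. By Lemma~\ref{lem:finite}, all invariant measures on $L$ are carried by $\Delta$. In view of Lemma~\ref{lem:regular}, we can now apply Lemma~\ref{lem:criterion}, with $Y=\supp(X,T)$ in case (1) and $Y=X$ in case (2). The remaining assertions of (1) follow from Lemma~\ref{lem:ds} and the variational principle.
\end{proof}

\begin{cor}\label{cor:equiv}
If $\supp(X,T)=X$, then the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is mean equicontinuous;
\item $\liminf_{n}\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy)$ tends to $0$ uniformly as $d(x,y)\to0$;
\item $(X,T)$ is upper $t$-stable for some $t>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (2). If the lower limit in (2) is less than $\ep/2$, then $\overline D(N_\ep(x,y))\geq1/2$. So (2) implies (3). Finally, (3) implies (1) by Theorem~\ref{thm:main}.
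\end{proof}

The next statement strengthens the dichotomy of \cite[Corollary~5.5]{LTY}.

\begin{cor}\label{cor:dichotomy}
A minimal system $(X,T)$ has exactly one of the following properties:
\begin{enumerate}
\item it is mean equicontinuous;
\item for each $t\in(0,1)$ there is $\ep>0$ such that every non-empty open set contains points $x,y$ with
\[\underline D(\{n\in\Zp\colon d(T^nx,T^ny)\geq\ep\})>1-t.\]
\end{enumerate}
\end{cor}
\begin{proof}
The two properties clearly exclude each other. If (1) fails, then $(X,T)$ is not upper $t$-stable for any $t>0$. So for each $t$ there are $\ep>0$ and pairs $(x_j,y_j)$, converging to some $(u,u)$, with $\overline D(N_\ep(x_j,y_j))<t$. Given a non-empty open set $V$, choose $n$ with $T^nu\in V$. Then $T^nx_j$ and $T^ny_j$ are as required when $j$ is large.
\end{proof}

\section{Stability along sequences}\label{sec:sparse}
We now compare orbits only along a prescribed sequence of times, which may have density zero, and show that Section~\ref{sec:erg} still applies.

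Write $e(\theta)=e^{2\pi i\theta}$. Call a sequence $(a_n)_{n\geq1}$ of integers \emph{admissible} if:
\begin{enumerate}
\item[(A1)] for every invertible probability preserving map $R$ and every bounded measurable $f$, the averages $\frac1N\sum_{n=1}^Nf\circ R^{a_n}$ converge a.e.;
\item[(A2)] the limits $c(\theta)=\lim_N\frac1N\sum_{n=1}^Ne(a_n\theta)$, which exist by (A1), satisfy $\sum_{\theta\in\mathbb R/\Z}|c(\theta)|^s<\infty$ for some $s\in\N$.
\end{enumerate}
Negative terms are allowed only when $T$ is a homeomorphism. We say that $(X,T)$ is \emph{upper $t$-stable along $(a_n)$} if for every $\ep>0$ there is $\delta(\ep)>0$ such that
\[d(x,y)<\delta(\ep)\quad\Longrightarrow\quad\limsup_{N\to\infty}\frac1N\#\{1\leq n\leq N\colon d(T^{a_n}x,T^{a_n}y)<\ep\}\geq t.\]

\begin{exmp}
The following sequences are admissible.
\begin{enumerate}
\item The sequence $0,1,-1,2,-2,\dots$. Here (A1) is Birkhoff's theorem, and $c(\theta)=0$ for $\theta\neq0$.
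\item The values $a_n=Q(n)$ of a non-constant polynomial with integer coefficients. Here (A1) is Bourgain's theorem~\cite{B89}. By Weyl's estimates, $c$ vanishes at irrational points and $|c(b/q)|=O(q^{-\gamma})$ for reduced fractions $b/q$, where $\gamma>0$ and the implied constant depend on $Q$ (see~\cite{V}). So (A2) holds when $s\gamma>2$.
\item The primes. Here (A1) is due to Bourgain and Wierdl (see~\cite{W88}). By Vinogradov's theorem $c$ vanishes at irrational points, and $|c(b/q)|\leq1/\varphi(q)=O(q^{-1/2})$ for reduced fractions (see~\cite{V}). So (A2) holds with $s=5$.
\end{enumerate}
\end{exmp}

\begin{prop}\label{prop:transfer}
If $(X,T)$ is upper $t$-stable along an admissible sequence, then it is ergodically $t'$-stable for every $t'\in(0,t)$.
\end{prop}
\begin{proof}
Let $\lambda$ be an ergodic measure of $(X\times X,S)$. We work on its natural extension, to which we lift all sets and functions. Let $P$ be the strong limit in $L^2$ of the operators $f\mapsto\frac1N\sum_{n=1}^Nf\circ S^{a_n}$. It exists by the spectral theorem, and it preserves non-negativity. As $c$ vanishes outside a countable set,
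\begin{equation}\label{eq:P}
Pf=\sum_\theta c(\theta)\langle f,g_\theta\rangle g_\theta,
\end{equation}
where $e(\theta)$ runs over the eigenvalues and $g_\theta$ is a corresponding eigenfunction of modulus one. By (A1) and the hypothesis,
\begin{equation}\label{eq:step}
P1_{\Delta_\ep}\geq t\,1_{\Delta_{\delta(\ep)}}\quad\text{a.e.}
\end{equation}

We first obtain some positive constant. Let $C=\sum_\theta|c(\theta)|^s$, the sum being over all of $\mathbb R/\Z$. By \eqref{eq:P}, $\|P^sf\|_\infty\leq C\|f\|_1$. Put $\ep_0=\ep$ and $\ep_{i+1}=\delta(\ep_i)$. Iterating \eqref{eq:step} gives
\[C\lambda(\Delta_\ep)\geq P^s1_{\Delta_\ep}\geq t^s1_{\Delta_{\ep_s}}\quad\text{a.e.}\]
Hence $(X,T)$ is ergodically $(t^s/C)$-stable.

Next we improve the constant. Let $\eta>0$. Only finitely many $\theta$ satisfy $|c(\theta)|>\eta$. So there is $C_\eta$ with $|c(\theta)|\leq\eta+C_\eta|1-e(\theta)|$ for all $\theta\neq0$. Since $c(0)=1$, formula \eqref{eq:P} and Bessel's inequality give
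\[\Bigl\|Pf-\int f\,d\lambda\Bigr\|_2\leq\eta\|f\|_2+C_\eta\|f-f\circ S\|_2.\]
Take $f=1_{\Delta_\ep}$ and $0<\beta\leq\min\{\ep,\delta(\ep)\}$, and integrate \eqref{eq:step} over $\Delta_\beta$. We find that every ergodic $\lambda$ satisfies
\begin{equation}\label{eq:quad}
t\lambda(\Delta_\beta)\leq\lambda(\Delta_\ep)\lambda(\Delta_\beta)+\eta+C_\eta\,\lambda(\Delta_\ep\mathbin{\triangle}S^{-1}\Delta_\ep)^{1/2}.
\end{equation}

Suppose that $(X,T)$ is not ergodically $t'$-stable. Then there are $\ep'>0$ and ergodic measures $\nu_j$ with $\nu_j(\Delta_{1/j})>0$ and $\nu_j(\Delta_{\ep'})<t'$. We may assume that $\nu_j\to\nu$. Put $b=\nu(\Delta)$. Then $b\leq t'$ because $\Delta_{\ep'}$ is open, and $b\geq t^s/C>0$ by the first step.

Restrict $\ep$ and $\beta$ to values for which the level sets of $d$ are $\nu$-null; this excludes countably many values. The sets in \eqref{eq:quad} then have $\nu$-null boundaries, so \eqref{eq:quad} passes from $\nu_j$ to $\nu$. Now let $\ep\to0$. Since $\nu$ is invariant and $\Delta\subset S^{-1}\Delta$, the last term tends to $0$, and we get $tb\leq b^2+\eta$. As $\eta$ is arbitrary and $b>0$, it follows that $b\geq t>t'$, a contradiction.
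\end{proof}

\begin{thm}\label{thm:sparse}
Let $(X,T)$ be upper $t$-stable along an admissible sequence, where $t\in(0,1]$.
\begin{enumerate}
\item Each ergodic measure $\mu$ has a minimal and uniquely ergodic support, on which its eigenfunctions have continuous versions. Moreover, $\mu$ is an $r$-point extension of its Kronecker factor for some $r\leq1/t$.
\item If $t>1/2$, then $(\supp(X,T),T)$ is mean equicontinuous, and every invariant measure has discrete spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Propositions~\ref{prop:transfer} and~\ref{prop:ergodic} on letting $t'\uparrow t$. For (2), take $t'\in(1/2,t)$ and use Corollary~\ref{cor:half} and Lemma~\ref{lem:ds}.
\end{proof}

In particular, a minimal system is mean equicontinuous as soon as it satisfies the definition of mean equicontinuity with the averages taken over the primes alone, or over the squares alone.

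\section{Examples}\label{sec:examples}
The examples in this section mark the limits of Theorems~\ref{thm:main} and~\ref{thm:sparse}. The first shows that the support cannot be replaced by $X$ in Theorem~\ref{thm:main}(1).

\begin{exmp}
Choose $u_n\in[0,1]$ such that $u_{n+1}-u_n\to0$ and $\{n\colon u_n=q\}$ has upper density one for every rational $q\in[0,1]$. To do so, visit each rational infinitely often, move ever more slowly between visits, and stay long enough at each visit. Let
\[X=\{(1/n,u_n)\colon n\in\N\}\cup(\{0\}\times[0,1])\subset\mathbb R^2.\]
Let $T$ fix each point of the segment and send $(1/n,u_n)$ to $(1/(n+1),u_{n+1})$. Then $T$ is continuous. Two points of the segment keep their distance, and two points off the segment are asymptotic. If exactly one of $x,y$ lies on the segment, then $\overline D(N_\ep(x,y))=1$ for every $\ep>0$. So $(X,T)$ is upper $1$-stable. It is not mean equicontinuous: there are points arbitrarily near the fixed point $(0,0)$ whose orbits are at distance at least $1$ from it with upper density one.
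\end{exmp}

\begin{rem}
(1) The constant $t$ cannot depend on $\ep$. Let $\pi\colon X\to K$ be an almost one-to-one extension of a minimal rotation by $\alpha$. For $\ep>0$ there is a ball $B(k,2\eta)\subset K$ whose preimage has diameter less than $\ep$. If $x,y$ are so close that $\rho(\pi(x),\pi(y))<\eta$, then $N_\ep(x,y)$ contains all $n$ with $\pi(x)+n\alpha\in B(k,\eta)$. Its lower density is therefore at least $m(B(k,\eta))>0$. This class includes Toeplitz systems of positive entropy (see~\cite{D05}). The same systems show that density one cannot be reached in Corollary~\ref{cor:dichotomy}(2).

(2) Upper density cannot be replaced by upper Banach density, even with $t=1$. In a proximal system every set $N_\ep(x,y)$ contains arbitrarily long intervals, and the square-free subshift is proximal and has positive entropy~\cite{Sar}.
\end{rem}

The last example is a generalized Morse system in the spirit of Keane~\cite{K68}, built from words with small correlations.

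\begin{thm}\label{thm:morse}
For every integer $r\geq2$ there is a minimal uniquely ergodic homeomorphism $T$ of a compact metric space $X$ such that:
\begin{enumerate}
\item $(X,T)$ is upper $t$-stable along $0,1,-1,2,-2,\dots$ for every $t<1/r$;
\item for all $t<1/r$, $u\in X$ and $\ep>0$ there is $\delta>0$ such that $\underline D(N_\ep(u,v))\geq t$ for every $v\in B(u,\delta)$;
\item the invariant measure is an $r$-point extension of its Kronecker factor, and so does not have discrete spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A=\Z/r\Z$. For all large $q$ there is a word $b=b(0)\dots b(q-1)$ over $A$ which contains every symbol and satisfies
\begin{equation}\label{eq:corr}
\Bigl|\#\{0\leq i<q-s\colon b(i+s)-b(i)=c\}-\frac{q-s}r\Bigr|\leq q^{2/3}
\end{equation}
for all $0<s<q$ and $c\in A$. Indeed, for a uniformly random word and fixed $s$, the differences in \eqref{eq:corr} are independent and uniform. By Hoeffding's inequality, \eqref{eq:corr} fails for some $s$ and $c$ with probability at most $2qr\exp(-2q^{1/3})$. The probability of missing a symbol also tends to zero.

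Choose such words $b_k$ of lengths $q_1<q_2<\dotsb$, with $(q_k-1)/r>q_k^{2/3}$ for all $k$. Put $h_0=1$ and $h_k=q_1\dotsm q_k$. Define words $W_k$ of length $h_k$ by $W_0=0$ and
\[W_k=(W_{k-1}+b_k(0))(W_{k-1}+b_k(1))\dots(W_{k-1}+b_k(q_k-1)),\]
where a constant is added to a word letter by letter. Call $W_k+c$ the \emph{$k$-block with label $c$}. Let $Z=\varprojlim\Z/h_k\Z$. Let $X$ consist of the $(z,x)\in Z\times A^{\Z}$ such that $x|_{[n,n+h_k)}$ is a $k$-block whenever $z+n\equiv0\pmod{h_k}$. Put $T(z,x)=(z+1,\sigma x)$, where $\sigma$ is the shift. By compactness, $X$ projects onto $Z$.

By \eqref{eq:corr} with $s=1$, any two $k$-blocks occur consecutively in some $(k+1)$-block. Every $(k+1)$-block occurs in every $(k+2)$-block. Since any finite window of a point lies in two consecutive $k$-blocks for large $k$, all forward orbits are dense. So $(X,T)$ is minimal.

Consider two points $u=(z,x)$ and $v=(z',y)$ of $X$.

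\emph{Case 1: $z=z'$.} The positions $n-1$ and $n$ lie in a common block of some level unless $z+n=0$ in $Z$. So the sequence $y-x$ changes its value at most once, at a place determined by $z$. Thus the fiber over $z$ is finite. Moreover, if $x(0)=y(0)$, then $u$ and $v$ are forward or backward asymptotic.

\emph{Case 2: $z\neq z'$.} Let $k$ be least with $z\not\equiv z'\pmod{h_k}$. Then $x$ and $y$ are cut into $(k-1)$-blocks at the same places. Along a $k$-block of $x$, the labels of the $(k-1)$-blocks of $x$ are $b_k(i)+c$ for $0\leq i<q_k$. Those of $y$ are
\[b_k(i+q_k-s)+c'\quad(0\leq i<s),\qquad b_k(i-s)+c''\quad(s\leq i<q_k),\]
for some $0<s<q_k$ and $c,c',c''\in A$. By \eqref{eq:corr} for the shifts $q_k-s$ and $s$, the labels agree for at least $q_k/r-2q_k^{2/3}$ values of $i$. Hence, for fixed $l$, the set of $n$ such that $x$ and $y$ agree on $[n-l,n+l]$ has lower density at least
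\[\frac1r-2q_k^{-1/3}-\frac{2l}{h_{k-1}}\]
in each time direction. The difference $z'-z$ is preserved by $T$, and $k\to\infty$ as $d(u,v)\to0$. So for $t<1/r$ and $\ep>0$ there is $\delta>0$ such that all $\delta$-close pairs in Case~2 are $\ep$-close with lower density at least $t$ in each direction.

Sufficiently close pairs in Case~1 are $\ep$-close on a half-line, which has two-sided density $1/2\geq1/r$. This proves (1). As the fibers are finite, every $v\neq u$ sufficiently near a given $u$ falls under Case~2. This proves (2).

By (1), minimality and Theorem~\ref{thm:sparse}, there is a unique invariant measure $\mu$. It is an $r'$-point extension of its Kronecker factor with $r'\leq r$, through a continuous map $\pi\colon X\to K$. The map $R(z,x)=(z,x+1)$ commutes with $T$, and hence preserves $\mu$. The continuous function $\pi\circ R-\pi$ is invariant, so it is constant. Take $(0,x)\in X$, and let $y$ equal $x$ at negative positions and $x+1$ at the others. Then $(0,y)\in X$ is backward asymptotic to $(0,x)$ and forward asymptotic to $R(0,x)$. These three points have the same image under $\pi$, so $\pi\circ R=\pi$. Therefore almost every conditional measure $\mu_k$ is $R$-invariant. All $R$-orbits have $r$ points, so $r'=r$. This proves (3).
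\end{proof}

Thus the bound $1/t$ in Theorem~\ref{thm:sparse} is optimal, and $1/2$ cannot be replaced by a smaller number there or, by Proposition~\ref{prop:transfer}, in Corollary~\ref{cor:half}. Property (2) shows that $\delta$ must be independent of the point in Theorem~\ref{thm:main}.

\section{Further discussions}
The threshold for discrete spectrum is $0$ along $0,1,2,\dots$ and $1/2$ along $0,1,-1,2,-2,\dots$. For primes and polynomials we have shown only that it is at most $1/2$. The obstacle is that the pair produced by Lemma~\ref{lem:exit} may return near the diagonal on a set of density zero, and such a set can contain all primes.

\begin{ques}
Let $(X,T)$ be minimal and upper $t$-stable along the primes, or along the squares, for some $t>0$. Must it be mean equicontinuous?
\end{ques}

It would also be interesting to combine our results with the multivariate theory of \cite{BHJ,Liu}.

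\begin{ques}
Let $(X,T)$ be minimal, $k\geq3$ and $t>0$. Suppose that for every $\ep>0$ and every $k$-tuple of sufficiently small diameter, the times at which some two of the $k$ orbits are $\ep$-close have upper density at least $t$. For which $t$ does this force mean $k$-equicontinuity?
\end{ques}

\begin{thebibliography}{99}

\bibitem{A59} J. Auslander, \emph{Mean-$L$-stable systems}, Illinois J. Math. \textbf{3} (1959), 566--579.

\bibitem{B89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{BHJ} J. Breitenb\"ucher, L. Haupt and T. J\"ager, \emph{Multivariate mean equicontinuity for finite-to-one topomorphic extensions}, arXiv:2409.08707.

\bibitem{BW} G. Butler and P. Waltman, \emph{Persistence in dynamical systems}, J. Differential Equations \textbf{63} (1986), 255--263.

\bibitem{Cai} F. Cai, \emph{Measure-theoretic equicontinuity and rigidity}, Nonlinearity \textbf{33} (2020); arXiv:1904.09547.

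\bibitem{D05} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Algebraic and topological dynamics, Contemp. Math. \textbf{385}, Amer. Math. Soc., 2005, 7--37.

\bibitem{DG} T. Downarowicz and E. Glasner, \emph{Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. \textbf{48} (2016), 321--338.

\bibitem{F51} S. Fomin, \emph{On dynamical systems with a purely point spectrum}, Dokl. Akad. Nauk SSSR \textbf{77} (1951), 29--32.

\bibitem{FGL} G. Fuhrmann, M. Gr\"oger and D. Lenz, \emph{The structure of mean equicontinuous group actions}, Israel J. Math. \textbf{247} (2022), 75--123.

\bibitem{F81} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton Univ. Press, 1981.

\bibitem{GR} F. Garc\'ia-Ramos, \emph{Weak forms of topological and measure-theoretical equicontinuity: relationships with discrete spectrum and sequence entropy}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1211--1237.

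\bibitem{GJY} F. Garc\'ia-Ramos, T. J\"ager and X. Ye, \emph{Mean equicontinuity, almost automorphy and regularity}, Israel J. Math. \textbf{243} (2021), 155--183.

\bibitem{HL} T. Hauser and C. Liu, \emph{The maximal mean equicontinuous factor via regional mean sensitivity}, arXiv:2601.11814.

\bibitem{HK} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Math. Surveys Monogr. \textbf{236}, Amer. Math. Soc., 2018.

\bibitem{HLTXY} W. Huang, J. Li, J.-P. Thouvenot, L. Xu and X. Ye, \emph{Bounded complexity, mean equicontinuity and discrete spectrum}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 494--533.

\bibitem{JKRR} H. Ju, J. Kim, S. Ri and P. Raith, \emph{$\mathcal F$-equicontinuity and an analogue of Auslander--Yorke dichotomy theorem}, arXiv:1910.00837.

\bibitem{K68} M. Keane, \emph{Generalized Morse sequences}, Z. Wahrsch. Verw. Gebiete \textbf{10} (1968), 335--353.

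\bibitem{LTY} Jian Li, S. Tu and X. Ye, \emph{Mean equicontinuity and mean sensitivity}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2587--2612.

\bibitem{LT} Jie Li and S. Tu, \emph{Density-equicontinuity and density-sensitivity}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021), 345--361.

\bibitem{Liu} C. Liu, \emph{Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions}, arXiv:2607.27400.

\bibitem{O52} J. C. Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc. \textbf{58} (1952), 116--136.

\bibitem{QZ} J. Qiu and J. Zhao, \emph{A note on mean equicontinuity}, J. Dynam. Differential Equations \textbf{32} (2020), 101--116.

\bibitem{Sar} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study, 2011.

\bibitem{S82} B. Scarpellini, \emph{Stability properties of flows with pure point spectrum}, J. London Math. Soc. (2) \textbf{26} (1982), 451--464.

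\bibitem{UK} T. Ura and I. Kimura, \emph{Sur le courant ext\'erieur \`a une r\'egion invariante; th\'eor\`eme de Bendixson}, Comment. Math. Univ. St. Pauli \textbf{8} (1960), 23--39.

\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{W88} M. Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J. Math. \textbf{64} (1988), 315--336.

\bibitem{XH} L. Xu and Z. Hu, \emph{Minimal frequently stable is almost automorphic}, arXiv:2405.11797.

\end{thebibliography}

\end{document}
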